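# Monotonicity and rigidity for p-Laplace equations in half-cylinders with a continuous nonlinearity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider $-\Delta_pu=f(u)$ in a half-cylinder, with a Dirichlet condition on the base and a Neumann condition on the side. Montoro, Muglia, Sciunzi and Spadaro proved that positive solutions are monotone when $f$ is positive and locally Lipschitz. We prove that for every continuous $f\ge0$ and every $p>1$ all nonnegative solutions are one-dimensional, and we list them. We also prove monotonicity for continuous $f$ of any sign, under a one-sided condition at the positive zeros of $f$ whose exponent is sharp. No assumption is made at infinity.

## 1. Introduction

Let $N\ge2$, $1<p<\infty$ and $p'=p/(p-1)$. Let $\Omega\subset\mathbb R^{N-1}$ be a bounded domain. Write $x=(y,t)$, $\mathcal C=\Omega\times(0,\infty)$ and $\mathcal C_T=\Omega\times(0,T)$. For a continuous $f:[0,\infty)\to\mathbb R$ we study
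$$
-\Delta_pu=f(u)\ \text{ in }\mathcal C,\qquad \partial_\nu u=0\ \text{ on }\partial\Omega\times(0,\infty),\qquad u=0\ \text{ on }\Omega\times\{0\}. \tag{P}
$$
Put $F(s)=\int_0^sf$, $W(\xi)=|\xi|^p/p$ and $A(\xi)=|\xi|^{p-2}\xi$.

Functions on $\mathcal C$ are extended by zero to $t\le0$. Let $X$ consist of those whose extension lies in $(W^{1,p}\cap L^\infty)(\Omega\times(-\infty,T))$ for every $T$. A *solution* of (P) is a nonnegative $u\in X$ such that
$$
\int A(\nabla u)\cdot\nabla\varphi=\int f(u)\varphi\qquad\text{for all }\varphi\in X\text{ vanishing for large }t .
$$
By density, this class contains the solutions considered in [MMSS].

### Previous results

The best result I know for (P) with general $p$ is due to Montoro, Muglia, Sciunzi and Spadaro [MMSS, Theorem 1.1]:

> If $\Omega$ is smooth, $f$ is locally Lipschitz and $f>0$ on $(0,\infty)$, then every positive solution $u\in C^{1,\alpha}_{\rm loc}(\overline{\mathcal C})$ satisfies $u_t\ge0$.

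They obtain $u_t>0$ for $p>\frac{2N+2}{N+2}$. They deduce one-dimensional symmetry for the particular nonlinearity $u(1-u^2)^{p-1}$ with $0<u<1$, and nonexistence for $u^q$ when $p\ge2$ and $q>p-1$.

The semilinear case was studied earlier by Chen, Wu and Yao [CWY]. I have not been able to consult that paper, and I claim no novelty for monotonicity when $p=2$ and $f$ is locally Lipschitz.

For the related half-space problem, which is not treated here, monotonicity for a class of sign-changing $f$ was proved in [EFMS] for $\frac{2N+2}{N+2}<p<2$. Le [Le] extended it to $\frac32<p<2$. These restrictions come from the strong comparison principle at critical points, which we do not use.

### New results

Call a continuous nondecreasing $\beta:[0,\infty)\to[0,\infty)$ a *Vázquez function* if it vanishes only at $0$ and $\int_0^1(s\beta(s))^{-1/p}ds=\infty$. The model is $\beta(s)=Ks^{p-1}$. Our hypothesis is the following.

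**(Z)** For each $z>0$ with $f(z)=0$ there is a Vázquez function $\beta$ such that at least one of
$$
(Z^-)\quad f(z-s)\le\beta(s),\qquad\qquad (Z^+)\quad f(z+s)\ge-\beta(s)
$$
holds for all small $s>0$.

If $f(z)\neq0$, one of $(Z^\pm)$ holds automatically.

**Theorem 1 (monotonicity).** *Let $p>1$, let $\Omega$ be any bounded domain, and let $f$ be continuous and satisfy (Z). Then every positive solution of (P) satisfies $u_t\ge0$. Moreover $u_t>0$ wherever $\nabla u\ne0$.*

Nothing is required of $f$ at $0$. Condition (Z) holds for every continuous $f\ge0$. When $1<p\le2$, it holds for every locally Lipschitz $f$ of any sign. Section 6 shows that the exponent $p-1$ in the model cannot be lowered, and that for $p>2$ Lipschitz continuity alone is not enough.

For $f\ge0$ we obtain a complete classification. Given $E>0$, set
$$
M_E=\sup\{s\geq 0:F(s)<E\}\in(0,\infty],\qquad \tau_E(s)=\int_0^s\big(p'(E-F(\sigma))\big)^{-1/p}d\sigma .
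$$
Let $U_E$ be the inverse of $\tau_E$, continued by the constant $M_E$ if $\tau_E(M_E)<\infty$. Note that $\tau_E(M_E)=\infty$ if $M_E=\infty$.

**Theorem 2 (classification).** *Let $p>1$, let $\Omega$ be a bounded Lipschitz domain, and let $f\ge0$ be continuous. The solutions $u\not\equiv0$ of (P) are exactly the functions $u(y,t)=U_E(t)$, where $E>0$ and either $M_E=\infty$ or $f(M_E)=0$.*

**Corollary.** *Suppose in addition that $f>0$ on $(0,\infty)$, as in [MMSS]. Then (P) has a positive solution if and only if $\int_0^\infty f<\infty$. In that case the positive solutions are the $U_E(t)$ with $E\ge\int_0^\infty f$. They are unbounded and satisfy $u_t>0$.*

Theorem 2 also contains both applications in [MMSS]. For the Allen–Cahn nonlinearity, extend $f$ by zero for $s\ge1$.

### Method

We replace moving planes by a rearrangement. The idea of deducing "local symmetry" from a continuous rearrangement is due to Brock [B1], and one-sided conditions like (Z) occur in his work on balls [B2]. Our rearrangement is a one-sided version of the constant-speed symmetrization in [CHVY]. It has a closed formula and changes $u$ only on a bounded set, which is why nothing is needed at infinity. A localized use of Brock's symmetrization for a different problem appears in [Y].

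The proof of Theorem 2 uses the principle of Alberti, Ambrosio and Cabré [AAC] that monotone solutions are minimizers. We prove the version we need.

## 2. Preliminaries

Extend $f$ continuously to $\mathbb R$. A *local solution* is a locally Lipschitz weak solution of $-\Delta_pw=f(w)$ in an open set.

A locally bounded $w\in W^{1,p}_{\rm loc}$ with $\Delta_pw\in L^\infty_{\rm loc}$ is of class $C^1$ [D, T]. So local solutions are $C^1$. By odd reflection, solutions of (P) belong to $C^1(\Omega\times[0,\infty))$.

Set
$$J_T(w)=\int_{\mathcal C_T}\big(W(\nabla w)-F(w)\big).$$

**Lemma 1.** *Fix $T,K>0$. Let $w,\tilde w\in X$ take values in $[0,K]$ on $\mathcal C_T$. Suppose that $\varphi=\tilde w-w$ satisfies*
$$\|\varphi\|_{L^p(\mathcal C_T)}\le Kh,\qquad \int_{\mathcal C_T}A(\nabla w)\cdot\nabla\varphi=\int_{\mathcal C_T}f(w)\varphi .$$
*Then $J_T(\tilde w)\ge J_T(w)-o(h)$ as $h\to0$, uniformly in $w$ and $\tilde w$.*

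*Proof.* By convexity of $W$,
$$J_T(\tilde w)-J_T(w)\ge-\int_{\mathcal C_T}|F(\tilde w)-F(w)-f(w)\varphi|.$$
For each $\varepsilon>0$ the integrand is at most $\varepsilon|\varphi|+C_\varepsilon|\varphi|^p$, by uniform continuity of $f$ on $[0,K]$. ∎

The next lemma is Vázquez's boundary point lemma [V, Theorem 5], applied to $\pm(w-z)$ in a small ball.

**Lemma 2.** *Let $w$ be a local solution near a closed ball $\overline{\mathcal B}$, and let $w(x_*)=z$ at some $x_*\in\partial\mathcal B$. Suppose that either $(Z^-)$ holds at $z$ and $w<z$ in $\mathcal B$, or $(Z^+)$ holds at $z$ and $w>z$ in $\mathcal B$. Then $\nabla w(x_*)\ne0$.*

In particular, under $(Z^-)$, a local solution $w\le z$ on a connected open set that attains the value $z$ is constant.

**Lemma 3.** *Let $g$ be continuous. Consider uniformly bounded, uniformly Lipschitz functions satisfying $-\Delta_pw\le g(w)$ weakly. Their locally uniform limits and their pointwise suprema satisfy the same inequality. The analogous statement holds for supersolutions and infima.*

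*Proof.* Let $w_j\to w$, let $0\le\eta\in C^\infty_c$, and put $\delta_j=\sup_{\operatorname{supp}\eta}|w_j-w|$. Test with $\eta(w_j-w+\delta_j)$ and use $\nabla w_j\rightharpoonup\nabla w$. This gives
$$\limsup_j\int\eta\,(A(\nabla w_j)-A(\nabla w))\cdot\nabla(w_j-w)\le0 .$$
Thus $\nabla w_j\to\nabla w$ locally in measure, and the inequality passes to the limit.

For two subsolutions $w_1,w_2$, let $\chi=\min\{(w_1-w_2)_+/\delta,1\}$. Test their inequalities with $\eta\chi$ and $\eta(1-\chi)$ respectively, and add. The term containing $\nabla\chi$ is nonnegative and may be dropped. Letting $\delta\to0$ shows that $\max(w_1,w_2)$ is a subsolution. A general supremum is a locally uniform limit of finite maxima. For supersolutions, replace $w$ by $-w$. ∎

For $\xi\in\mathbb R^{N-1}$ and $\tau>0$, define
$$G(\xi,\tau)=\tau W\big((\xi,1)/\tau\big)=\tfrac1p(1+|\xi|^2)^{p/2}\tau^{1-p}.$$
Put $P=(\xi,1)/\tau$. The second derivative of $G$ in the direction $(\dot\xi,\dot\tau)$ is $\tau^{-1}D^2W(P)[V,V]$, where $V=(\dot\xi,0)-\dot\tau P$. Hence $D^2G>0$.

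The next lemma concerns noncritical points only. Related comparison results for continuous $f$ are in [DFM].

**Lemma 4.**

(i) *If local solutions $w_1\le w_2$ agree at $x_*$ and $\nabla w_2(x_*)\neq0$, then they agree near $x_*$.*

(ii) *Let $w$ be a local solution in $B\times I$, where $B$ is open and $I$ is an open interval. Suppose that $w_t\geq0$ throughout or $w_t\le 0$ throughout, and that no $w(y,\cdot)$ is constant. Then $\nabla w=0$ wherever $w_t=0$.*

*Proof.* Let $w$ be a local solution with $\nabla w(x_*)\ne0$. Use orthonormal coordinates $(x',r)$ whose last axis $e$ points along $\nabla w(x_*)$.

Test the equation with $\eta\,(w(\cdot+he)-w)$, where $0\le\eta\in C^1_c$. Convexity of $W$ gives
$$\int(\eta(\cdot-he)-\eta)W(\nabla w)+(w(\cdot+he)-w)\big(A(\nabla w)\cdot\nabla\eta-f(w)\eta\big)\ge0 .$$
Divide by $|h|$ and let $h\to0^\pm$. We obtain
$$\int w_rA(\nabla w)\cdot\nabla\eta-W(\nabla w)\eta_r=\int f(w)w_r\eta .$$

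Near $x_*$ define $Z$ by $w(x',Z(x',s))=s$. Then
$$DG(\nabla Z)=-\big(|\nabla w|^{p-2}\nabla_{x'}w,\ |\nabla w|^p/p'\big).$$
Taking $\eta=\psi(x',w)$ and changing variables, we find that, weakly,
$$\operatorname{div}DG(\nabla Z)=f(s). \tag{1}$$
The right side does not depend on $Z$. So the difference of two $C^1$ solutions of (1) locally solves a linear, uniformly elliptic equation in divergence form with no lower order terms. If the difference has one sign, it satisfies Harnack's inequality $\sup|\cdot|\le C\inf|\cdot|$ on small balls [GT, Theorem 8.20].

In (i) we have $\nabla w_1(x_*)=\nabla w_2(x_*)$, and Harnack's inequality for $Z_1-Z_2\geq0$ gives the claim.

In (ii), suppose that $w_t(x_*)=0\ne\nabla w(x_*)$. Then $t$ may be taken as one of the coordinates $x'$. The difference quotients of $Z$ in $t$ have one sign and satisfy Harnack's inequality with a uniform constant. Hence so does $Z_t=-w_t/w_r$, and therefore $w_t\equiv0$ near $x_*$.

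It follows that, on the vertical line through $x_*$, the set where $\nabla w=\nabla w(x_*)$ is both open and closed. Thus $w$ is constant on that line, a contradiction. ∎

## 3. A one-sided rearrangement

Fix $\lambda>0$ and $h>0$, and put $T=2\lambda+1$. Define
$$I_r=(\lambda-h-r,\lambda+r)\quad(r\ge0),\qquad \pi(t)=\begin{cases}t-h,&t<\lambda,\\ t,&t\ge\lambda.\end{cases}$$
For an open set $E\subset\mathbb R$ and a continuous function $g:\mathbb R\to\mathbb R$, set
$$RE=\pi^{-1}(E)\cup\{t:\ |I_{|t-\lambda|}\setminus E|<h\},$$
$$Rg(t)=\max\Big\{g(\pi(t)),\ \inf\big\{\sup_Sg:\ S\subset I_{|t-\lambda|},\ |S|\ge h\big\}\Big\}.$$
In words, $R$ deletes a length $h$ of the complement of $E$ near $\lambda$ and closes the gaps from the left.

The following properties are immediate from the formulas.

- $\{Rg>s\}=R\{g>s\}$.
- $R$ preserves order, and $R(\Theta\circ g)=\Theta\circ Rg$ for continuous nondecreasing $\Theta$.
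- $Rg(t)$ depends only on the values of $g$ on $\overline{I_{|t-\lambda|}}$.

Choosing $S=(t-h,t)$ also gives
$$\min_{[t-h,t]}g\le Rg(t)\le\max_{[t-h,t]}g. \tag{2}$$

Suppose that $E\subset(-d,\infty)$ with $0\le d\le1$. There is a least $\rho\ge0$ with $|I_\rho\setminus E|=h$, and $\rho\le\lambda+d$. Up to endpoints, $RE$ is the disjoint union of
$$\big(E\cap(-\infty,\lambda-h-\rho)\big)+h,\qquad(\lambda-\rho,\lambda+\rho),\qquad E\cap(\lambda+\rho,\infty).$$
Since $|E\cap I_\rho|=2\rho$, we get
$$RE\subset(-d,\infty),\qquad RE=E\ \text{ on }[2\lambda+d,\infty),\qquad|RE\cap(-1,T)|=|E\cap(-1,T)|. \tag{3}$$

On functions of $(y,t)$, we let $R$ act in the variable $t$. The next lemma is a Pólya–Szegő inequality for a smoothing rearrangement (compare [BGGK]). We prove it directly.

**Lemma 5.** *Let $w\ge0$ be locally Lipschitz on $\Omega\times\mathbb R$ and vanish for $t\le0$. Then $Rw$ is locally Lipschitz, and for a.e. $y$,*
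$$\int_0^T|\nabla Rw|^p\,dt\le\int_0^T|\nabla w|^p\,dt .$$

*Proof. Step 1: smoothing.* We claim that, for open sets $E$ and $E'$,
$$E+[-\delta,\delta]\subset E'\quad\Longrightarrow\quad RE+[-\delta,\delta]\subset RE'.$$
Let $t\in RE$ and $|t'-t|\le\delta$. Put $r=|t-\lambda|$ and $r'=|t'-\lambda|$.

Suppose first that $|I_r\setminus E|<h$. Then $E\cap I_r\neq\emptyset$, so $|E'\cap I_{r+\delta}|\ge|E\cap I_r|+2\delta$. Hence $|I_{r'}\setminus E'|\le|I_{r+\delta}\setminus E'|<h$.

Suppose next that $\pi(t)\in E$. If $t$ and $t'$ belong to the same branch of $\pi$, then $\pi(t')\in E'$. Otherwise $r+r'\le\delta$, and $E'$ contains either $[\lambda-r',\lambda+r']$ or $[\lambda-h-r',\lambda-h+r']$. Since $E'$ is open, $|I_{r'}\setminus E'|<h$. In all cases $t'\in RE'$.

*Step 2: contraction.* Let $g_2\ge g_1\ge0$ be continuous and vanish for $t\le-1$. We claim that
$$\int_{-1}^T(Rg_2-Rg_1)^p\le\int_{-1}^T(g_2-g_1)^p. \tag{4}$$
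Let $E_1=\{g_1>s\}$ and $E_2=\{g_2>\sigma\}$, with $s,\sigma\ge0$. Measuring inside $(-1,T)$, order preservation and (3) give
$$|RE_2\setminus RE_1|\le|RE_2|-|R(E_1\cap E_2)|=|E_2\setminus E_1|.$$
Multiplying by $p(p-1)(\sigma-s)^{p-2}$ and integrating over $0<s<\sigma$ gives (4).

*Step 3.* Write $w^\varepsilon(x)=\max_{|\tilde x-x|\le\varepsilon}w(\tilde x)$. Given $|\tilde x-x|\le\varepsilon$, apply Step 1 with $\delta=|\tilde t-t|$ to the sets $\{w(\tilde y,\cdot)>s\}$ and $\{w^\varepsilon(y,\cdot)>s\}$. This gives
$$(Rw)^\varepsilon\le R(w^\varepsilon).$$
On compact sets $w^\varepsilon\le w+L\varepsilon$, so $Rw$ is locally Lipschitz. By (4), for fixed $y$ and small $\varepsilon$,
$$\int_{-1}^T\Big(\frac{(Rw)^\varepsilon-Rw}{\varepsilon}\Big)^pdt\le\int_{-1}^T\Big(\frac{w^\varepsilon-w}\varepsilon\Big)^pdt .$$
The quotients are bounded. At points of differentiability they converge to $|\nabla Rw|$ and $|\nabla w|$. Letting $\varepsilon\to0$ finishes the proof. ∎

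**Proposition 6 (local symmetry).** *Let $f$ be any continuous function and let $u$ solve (P). Let $s_0>0$, and let $(a_0,b_0)$ be a bounded component of $\{u(y_0,\cdot)>s_0\}$. Then*
$$\nabla_yu(y_0,a_0)=\nabla_yu(y_0,b_0),\qquad u_t(y_0,a_0)=-u_t(y_0,b_0). \tag{5}$$
*If these $t$-derivatives are nonzero, the endpoints $a(y,s)$ and $b(y,s)$ given by the implicit function theorem have constant sum near $(y_0,s_0)$.*

*Proof.* Assume first that $u_t(y_0,a_0)>0>u_t(y_0,b_0)$. Put $c=(a+b)/2$ and $\lambda=c(y_0,s_0)$. Suppose, for a contradiction, that $\nabla c(y_0,s_0)\ne0$.

By (3) and Lemma 5, $Ru\in X$, $Ru=u$ for $t\ge2\lambda$, and $\int_{\mathcal C_T}F(Ru)=\int_{\mathcal C_T}F(u)$. By (2), $\|Ru-u\|_{L^p}\le h\|u_t\|_{L^p(\mathcal C_T)}$. Lemma 1 therefore gives
$$\int_{\mathcal C_T}\big(W(\nabla u)-W(\nabla Ru)\big)\le o(h). \tag{6}$$
We show that the left side is bounded below by a positive multiple of $h$.

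Choose $\delta>0$ with $2\delta<a_0$ and $4\delta<b_0-a_0$, a ball $B\Subset\Omega$ around $y_0$, and levels $0<s_1<s_0<s_2$, so that for $y\in B$:

- $u_t>0$ on $[a_0-2\delta,a_0+2\delta]$, and $u_t<0$ on $[b_0-2\delta,b_0+2\delta]$;
- $u>s_2$ on $[a_0+\delta,b_0-\delta]$, and $u<s_1$ at $a_0-\delta$ and at $b_0+\delta$.

Shrinking $Q=B\times(s_1,s_2)$, we may assume that $a,b\in C^1(\overline Q)$, with $a_s>0>b_s$ and $\nabla c\ne0$ on $\overline Q$.

Let $h<\delta$, $(y,s)\in Q$ and $E=\{u(y,\cdot)>s\}$. Until it reaches $h$, the quantity $|I_r\setminus E|$ equals $(a-\lambda+h+r)_++(\lambda+r-b)_+$. Hence
$$\rho=\begin{cases}\lambda-a,&c\ge\lambda,\\ (b-a)/2,&\lambda-h<c<\lambda,\\ b+h-\lambda,&c\le\lambda-h.\end{cases}$$
In each case
$$RE=\pi^{-1}\big(E\setminus(a,b)\big)\cup(a+k,b+k),\qquad k=\min\{(\lambda-c)_+,h\}, \tag{7}$$
and the two sets on the right are a positive distance apart.

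Over $B$, decompose
$$u=\min(u,s_1)+\min\{(u-s_1)_+,s_2-s_1\}+(u-s_2)_+ .$$
The gradient energy is additive for this decomposition, and $R$ commutes with each truncation. By Lemma 5, $R$ does not increase the energy of the first and third terms, nor the energy of $u$ over $\Omega\setminus B$.

By (7), all parts of the middle term are fixed or rigidly translated, except for the two flanks $t=a(y,s)$ and $t=b(y,s)$. In the variables $(y,s)$, their energy is $\int_Q\big(G(\nabla a)+G(-\nabla b)\big)$. After rearrangement, $a$ and $b$ are replaced by $a+k$ and $b+k$.

Now $\nabla k=-\nabla c$ on $Q_h=Q\cap\{\lambda-h<c<\lambda\}$, and $\nabla k=0$ a.e. elsewhere. So the left side of (6) is at least
$$\int_{Q_h}\Big[G(\nabla a)+G(-\nabla b)-2G\Big(\frac{\nabla a-\nabla b}2\Big)\Big].$$
The integrand has a positive lower bound, because $G$ is strictly convex and $\nabla a+\nabla b\ne0$ on $\overline Q$. Also $|Q_h|\ge\kappa h$ for some $\kappa>0$ and all small $h$, since $c(y_0,s_0)=\lambda$ and $\nabla c(y_0,s_0)\neq0$. This contradicts (6).

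Thus $\nabla c(y_0,s_0)=0$. The same argument applies at all nearby points, so $c$ is locally constant. Then $u(y,t)=u(y,2\lambda-t)$ near $(y_0,a_0)$, which gives (5).

In the general case, Sard's theorem in one variable provides regular values $s_j\downarrow s_0$ of $u(y_0,\cdot)$. Consider the components of $\{u(y_0,\cdot)>s_j\}$ containing a fixed point of $(a_0,b_0)$. Their endpoints converge to $a_0$ and $b_0$, so (5) passes to the limit. ∎

## 4. Proof of Theorem 1

### 4.1. No vertical line has a valley

We claim that
$$u(y,t_2)\ge\min\{u(y,t_1),u(y,t_3)\}\qquad\text{whenever }0<t_1<t_2<t_3. \tag{8}$$
Suppose not. Then there are such $t_i$, a ball $B\Subset\Omega$ and $\eta>0$ with
$$u(y,t_2)<u(y,\tau)\qquad\text{if }y\in\overline B\text{ and either }\tau=t_1\text{ or }|\tau-t_3|\le\eta .$$
For $y\in B$ and $0\le t<t_2$, define
$$v(y,t)=\min_{t\le\tau\le t_3}u(y,\tau).$$
This function is Lipschitz and nondecreasing in $t$. It satisfies $v(y,0)=0$ and $v(y,t_1)<u(y,t_1)$, and $0<v\le u$ in $D=B\times(0,t_2)$. We first show that $v$ is a local solution in $D$.

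**$v$ is a supersolution.** Fix $\bar t\in(0,t_2)$. For $|t-\bar t|<\eta$ we have $v(y,t)=\min_{0\le h\le t_3-\bar t}u(y,t+h)$, so Lemma 3 applies.

**The set $P=\{x\in D:\ v(x)=u(x),\ u_t(x)>0\}$ is open.** Let $x=(y,t)\in P$. Suppose that $u(y,\cdot)$ returns to the value $u(x)$ at a first point $b\in(t,t_3]$. Then $b<t_3$ and $b$ is a local minimum, so $u_t(y,b)=0$. This contradicts (5). Hence $u(y,\cdot)>u(x)$ on $(t,t_3]$. Together with $u_t(x)>0$, this condition persists at nearby points.

**On $D\setminus P$, the derivative $v_t$ exists and is zero.** Where $v<u$, the function $v(y,\cdot)$ is locally constant. At the other points of $D\setminus P$ we have $u_t=0$, and we use the bound $|v(y,t)-v(y,t')|\le\operatorname{osc}_{[t,t']}u(y,\cdot)$.

**$v$ is a subsolution.** Fix an open set $D'\Subset D$ and $\theta>0$. Put
$$v_\varepsilon(y,t)=\max_{0\le\tau\le t}\big[v(y,\tau)+\varepsilon(t-\tau)\big].$$
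These functions are uniformly Lipschitz and converge uniformly to $v$ as $\varepsilon\to0$.

Let $\varepsilon t_2<\inf_{D'}v$ and $\bar x=(\bar y,\bar t)\in D'$. The compact set $\mathcal K$ of maximizers at $\bar x$ does not contain $0$. Moreover $\{\bar y\}\times\mathcal K\subset P$. Indeed, outside $P$ the bracket has derivative $-\varepsilon$, so decreasing $\tau$ slightly would increase it.

Let $H=\{h\ge0:\operatorname{dist}(\bar t-h,\mathcal K)\le\sigma\}$ with $\sigma>0$ small. Since $P$ is open, $x-he_N\in P$ for all $h\in H$ and all $x$ near $\bar x$. By compactness, every maximizer $\tau$ at such an $x$ has $t-\tau\in H$. Hence, near $\bar x$,
$$v_\varepsilon(x)=\max_{h\in H}\psi_h(x),\qquad\psi_h(x)=u(x-he_N)+\varepsilon h .$$
For small $\varepsilon$, independent of $\bar x$, we have $-\Delta_p\psi_h=f(\psi_h-\varepsilon h)\le f(\psi_h)+\theta$. By Lemma 3, the same inequality holds in $D'$ for $v_\varepsilon$, and then for $v$. Now let $\theta\to0$.

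Thus $v$ is a local solution, and in particular $v\in C^1(D)$.

**$v$ has a plateau.** Put $m(y)=v(y,t_1)>0$. Let $a(y)\in(0,t_1)$ be the last point before $t_1$ at which $u(y,\cdot)=m(y)$. Then $v=m(y)$ on $[a(y),t_1]$, while $u>m(y)$ on $(a(y),t_1]$. So $v$ touches $u$ from below at $(y,a(y))$ without agreeing with it nearby. Lemma 4(i) gives
$$\nabla u(y,a(y))=\nabla v(y,a(y))=0. \tag{9}$$
The $C^1$ function $m-v(\cdot,a(y))$ is nonnegative and vanishes at $y$. Hence $\nabla m(y)=0$. Therefore $m\equiv z$ on $B$ for some $z>0$.

**Contradiction.** If $(Z^-)$ holds at $z$, then Lemma 2 gives $v\equiv z$ in $B\times(0,t_1)$. This contradicts $v(y,0)=0$.

Suppose that $(Z^+)$ holds at $z$. Take a small closed ball in $\{u>z\}\cap D$ centred at height $t_1$. Slide it downward until it first meets $\{u\le z\}$, at a point $(y,t_*)$. The ball has swept the segment $\{y\}\times(t_*,t_1]$, so $t_*=a(y)$. Now Lemma 2 contradicts (9). This proves (8).

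### 4.2. No vertical line has a descending part

Suppose that $u_t(y_0,b_0)<0$, and put $s_0=u(y_0,b_0)>0$. Then $b_0$ is the right endpoint of a component $(a_0,b_0)$ of $\{u(y_0,\cdot)>s_0\}$. By (5), $u_t(y_0,a_0)>0$.

Choose $a_0<t_-<t_+<b_0$ and a ball $B\Subset\Omega$ around $y_0$ such that
$$u(y,t_\pm)>s_0,\qquad u_t(y,t_-)>0>u_t(y,t_+)\qquad(y\in\overline B).$$
By (8), $u(y,\cdot)$ is nondecreasing on $(0,t_-)$ and nonincreasing on $(t_+,\infty)$. By Lemma 4(ii), in both regions
$$u_t=0\ \Longrightarrow\ \nabla u=0. \tag{10}$$

For $(y,s)\in Q=B\times(0,s_0)$, the set $\{u(y,\cdot)>s\}$ is an interval $(a,b)$ with $0<a<t_-<t_+<b\le\infty$. Put
$$T=a_0+b_0+1,\qquad b_T=\min(b,T),\qquad\gamma=\min(a+b,T)=\min(a+b_T,T).$$

We claim that $\gamma$ does not depend on $y$. For $\varphi\in C_c^\infty(Q)$, let $\Phi(y,s)=\int_0^s\varphi(y,\sigma)\,d\sigma$. Since $b_T-t_+=|\{t\in(t_+,T):u(y,t)>s\}|$,
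$$\int_Qb_T\nabla_y\varphi=\int_{B\times(t_+,T)}(\nabla_y\Phi)(y,u)\,dx=-\int_{B\times(t_+,T)}\varphi(y,u)\nabla_yu\,dx .$$
By (10), the set $\{u_t=0\}$ contributes nothing to the last integral. On its complement substitute $s=u(y,t)$, recalling that the critical values of $u(y,\cdot)$ form a null set. The same computation applies to $a$. We obtain weak derivatives in $L^1(Q)$:
$$\nabla_yb_T=\mathbf 1_{\{b<T\}}\frac{\nabla_yu}{|u_t|}(y,b),\qquad\nabla_ya=-\frac{\nabla_yu}{|u_t|}(y,a).$$
By (5), their sum vanishes a.e. on $\{b<T\}$, which contains $\{a+b_T<T\}$. Hence $\nabla_y\gamma=0$, and $\gamma(y,s)=\gamma_0(s)$ a.e.

Since $u>0$, we have $\gamma_0=T$ for small $s$. By Proposition 6, $\gamma_0=T-1$ for $s$ near $s_0$. So there is a $z\in(0,s_0)$ such that $\gamma_0$ is not a.e. constant in any neighbourhood of $z$.

We claim that every point $(y,t)$ of $D=B\times(0,t_-)$ with $u=z$ is critical. Otherwise $u_t(y,t)>0$ by (10), and $t=a(y,z)$. There are two cases.

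- If $b(y,z)=\infty$, then $u(y,T)>z$, so $\gamma=T$ near $(y,z)$.
- If $b(y,z)<\infty$, then $a+b$ is constant near $(y,z)$ by Proposition 6.

Both contradict the choice of $z$, which proves the claim.

The sets $D\cap\{u<z\}$ and $D\cap\{u>z\}$ are nonempty proper open subsets of the connected set $D$. So each contains a ball whose closure lies in $D$ and touches $\{u=z\}$. Whichever of $(Z^\pm)$ holds at $z$, Lemma 2 gives a contradiction.

Hence $u_t\ge0$. The last assertion of Theorem 1 follows from Lemma 4(ii). ∎

## 5. Proof of Theorem 2

Let $f\ge0$, and let $u\not\equiv0$ solve (P). Since $\Delta_pu\le0$, the strong maximum principle [V] gives $u>0$. Theorem 1 then gives $u_t\ge0$.

Write $S_T=\Omega\times(T,T+1)$. In this section, constants $C$ do not depend on $T$.

### Step 1. Flux estimates

Put $K=\int_{\mathcal C_1}|\nabla u|^{p-1}$. Let $\Gamma\ge0$ be nonincreasing, Lipschitz and piecewise $C^1$. Test the equation with $\zeta(t)\Gamma(u)$, where $\zeta=\min\{t,1,(n-t)_+\}$. Since $u_t\ge0$, the region where $\zeta'<0$ contributes with a favourable sign. Letting $n\to\infty$ gives
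$$\int_{\{t>1\}}\big(f(u)\Gamma(u)-\Gamma'(u)|\nabla u|^p\big)\le K\Gamma(0).$$
Choose in turn $\Gamma=1$, $\Gamma=(F(k)-F)_+$ and $\Gamma(s)=\min\{(k+\ell-s)_+,\ell\}$. We get
$$\int_{\{t>1\}}f(u)\le K,\qquad\int_{\{t>1,\ u<k\}}f(u)|\nabla u|^p\le KF(k)\qquad(k>0), \tag{11}$$
$$\int_{\{t>1,\ k<u<k+\ell\}}|\nabla u|^p\le K\ell\qquad(k\in\mathbb R,\ \ell>0). \tag{12}$$

By (12), for each $k$ there are $t_j\to\infty$ with $\nabla_y\min(u(\cdot,t_j),k)\to0$ in $L^p(\Omega)$. Since $\Omega$ is connected, the monotone limit of $u(y,t)$ as $t\to\infty$ equals a constant $M\in(0,\infty]$ for a.e. $y$. By continuity, $u\le M$ everywhere.

We claim that $F(M)<\infty$. This needs proof only if $M=\infty$. In that case let $k>k_0=\sup_{\mathcal C_1}u$. Hölder's inequality and (11) give
$$|\Omega|\,(F(k)-F(k_0))\le\int_{\{t>1,\ u<k\}}f(u)u_t\le K\,F(k)^{1/p}.$$
So $F$ is bounded, as claimed.

### Step 2. Minimality

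We claim that
$$J_T(u)\le J_T(w)\qquad\text{if }w\in X,\quad0\le w\le M,\quad w=u\text{ for }t\ge T. \tag{13}$$
Write $u_h=u(\cdot+he_N)$, and assume first that $w\le u_H$ for some $H\ge T$. For $0\le h\le H$ set
$$w_h=\max\{u_{-h},\min(w,u_h)\}\in X.$$
Then $w_0=u$, $w_H=w$, and $w_h=u$ for $t\ge T$.

Let $\varphi=w_{h+\delta}-w_h$. Where $\varphi>0$ we have $w_h=u_h$. Where $\varphi<0$ we have $w_h=u_{-h}$ and $t>h$. Testing the equations of $u_h$ and $u_{-h}$ with $\varphi_+$ and $\varphi_-$ respectively gives
$$\int A(\nabla w_h)\cdot\nabla\varphi=\int f(w_h)\varphi .$$
Also $|\varphi|\le(u_{h+\delta}-u_h)+(u_{-h}-u_{-h-\delta})$, so $\|\varphi\|_{L^p}=O(\delta)$ uniformly in $h$. Lemma 1 gives $J_T(w_{h+\delta})\ge J_T(w_h)-o(\delta)$ uniformly in $h$. Summing over $H/\delta$ steps and letting $\delta\to0$ proves (13) in this case.

For general $w$, apply this case to $\min(w,u_H)$ and let $H\to\infty$. The potential term converges by dominated convergence. With $k=\sup_{\mathcal C_T}w$, the gradient term is at most
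$$\int_{\mathcal C_T}W(\nabla w)+\int_{\{t>H,\ u<k\}}W(\nabla u).$$
The last integral tends to $0$ by (12). This proves (13).

### Step 3. The energy of unit slabs is bounded

Let $T\ge2$ and $Q=\Omega\times(T-1,T+2)$. Let $c$ be a median of $u$ on $Q$, and put $g=|u-c|$.

Each of the functions $\min\{(u-c)_\pm,\ell\}$ vanishes on at least half of $Q$. Poincaré's inequality and (12) therefore give $|Q\cap\{g>\ell\}|\le C\ell^{1-p}$. Hence
$$\int_Qg^\alpha\le C_\alpha\qquad(0<\alpha<p-1). \tag{14}$$

Fix $q>p$ with $W^{1,p}(Q)\subset L^q(Q)$, and put $r=q/(q-p)$. Fix $m>p$ so large that $\sigma=p^2/m$ satisfies $\sigma r<p-1$. Let
$$\chi(t)=\big(1-\operatorname{dist}(t,[T,T+1])\big)_+,\qquad Y=\int_Q\chi^{m-p}g^p<\infty .$$
The competitor $w=(1-\chi^m)u+\chi^mc$ satisfies, by convexity,
$$|\nabla w|^p\le(1-\chi^m)|\nabla u|^p+m^p\chi^{m-p}g^p .$$
So (13) gives
$$\int_Q\chi^m|\nabla u|^p\le m^pY+pF(M)|Q|. \tag{15}$$
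By Sobolev's inequality, $\|\chi^{m/p}g\|_{L^q(Q)}^p\le C(Y+1)$. Hölder's inequality and (14) then give
$$Y=\int_Q(\chi^{m/p}g)^{p-\sigma}g^\sigma\le C\|\chi^{m/p}g\|_{L^q(Q)}^{p-\sigma}\,\|g^\sigma\|_{L^r(Q)}\le C(Y+1)^{1-\sigma/p}.$$
Thus $Y\le C$, and (15) yields
$$\int_{S_T}|\nabla u|^p\le C\qquad(T\ge2). \tag{16}$$

### Step 4. Comparison with the vertical slices of $u$

Now let $\chi(t)=\min\{1,(T+1-t)_+\}$. For $\bar y\in\Omega$, set
$$w^{\bar y}(y,t)=\chi(t)u(\bar y,t)+(1-\chi(t))u(y,t).$$
By (13), $J_{T+1}(u)\le J_{T+1}(w^{\bar y})$. We average this inequality over $\bar y\in\Omega$.

On $\mathcal C_T$, the averaged energy of $w^{\bar y}$ is exactly $\int_{\mathcal C_T}\big(u_t^p/p-F(u)\big)$.

On $S_T$ we have
$$|\nabla w^{\bar y}|\le\chi u_t(\bar y,t)+(1-\chi)u_t(y,t)+|\nabla_yu(y,t)|+|u(\bar y,t)-u(y,t)|.$$
Put $\alpha_T=\|u_t\|_{L^p(S_T)}$ and $\beta_T=\|\nabla_yu\|_{L^p(S_T)}$. Use convexity for the sum of the first two terms and Poincaré's inequality on $\Omega$ for the last. This gives
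$$\frac1{|\Omega|}\int_\Omega\int_{S_T}|\nabla w^{\bar y}|^p\,dx\,d\bar y\le(\alpha_T+C\beta_T)^p .$$
Since $F$ is nondecreasing, we also have $F(u)-F(w^{\bar y})\le F(M)-F(u(\bar y,t))$. Altogether,
$$e(T):=\int_{\mathcal C_T}\big(|\nabla u|^p-u_t^p\big)\le(\alpha_T+C\beta_T)^p-\alpha_T^p+p\int_{S_T}\big(F(M)-F(u)\big). \tag{17}$$

The last integral tends to $0$ as $T\to\infty$, by dominated convergence. By (16), the nondecreasing function $e$ is therefore bounded, so $e(T+1)-e(T)\to0$.

By homogeneity and compactness of the unit sphere, for each $\varepsilon>0$,
$$|\nabla_yu|^p\le\varepsilon|\nabla u|^p+C_\varepsilon\big(|\nabla u|^p-u_t^p\big).$$
Together with (16), this gives $\beta_T\to0$. Then (17) gives $e(T)\to0$. Since $e$ is nonnegative and nondecreasing, $e\equiv0$. Thus $u=U(t)$.

### Step 5. The ordinary differential equation

The function $\psi=(U')^{p-1}\geq0$ is $C^1$, with $\psi'=-f(U)\le0$. Hence $\psi^{p'}/p'+F(U)$ is a constant $E$.

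Since $U'$ is nonincreasing and $U\not\equiv0$, we have $E>0$. Thus $U'=(p'(E-F(U)))^{1/p}>0$ as long as $U<M_E$, and $U$ is constant once it reaches $M_E$. So $U=U_E$. If $M_E<\infty$, then $U\to M_E$, and $\int_0^\infty f(U)\,dt\le\psi(0)$ forces $f(M_E)=0$.

Conversely, differentiation shows that $U_E$ solves (P) whenever $M_E=\infty$ or $f(M_E)=0$. This proves Theorem 2. ∎

The Corollary follows because, when $f>0$ on $(0,\infty)$, only the case $M_E=\infty$ can occur. That case means $E\ge\int_0^\infty f$.

## 6. Sharpness of Theorem 1

**Proposition 7.** *For $q>0$ let $f(s)=|s-1|^{q-1}(s-1)(s-2)$. All positive solutions of (P) are nondecreasing in $t$ if and only if $q\ge p-1$.*

*Proof.* If $q\ge p-1$, then $(Z^-)$ holds at $1$ and $(Z^+)$ holds at $2$. So Theorem 1 applies.

Let $q<p-1$, and put
$$V(s)=F(1)-F(s)=|s-1|^{q+1}\Big(\frac1{q+1}-\frac{s-1}{q+2}\Big),\qquad s_*=1+\frac{q+2}{q+1}.$$
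Then $V>0$ on $[0,s_*)\setminus\{1\}$. It vanishes to order $q+1<p$ at $1$ and to first order at $s_*$. Hence $\ell=\int_0^{s_*}(p'V)^{-1/p}$ is finite.

Define $U$ on $[0,\ell]$ by $t=\int_0^{U(t)}(p'V)^{-1/p}$. Continue it by reflection about $t=\ell$ until it returns to $1$, and then by the constant $1$. The function $|U'|^{p-2}U'$ is continuous, and its derivative is $-f(U)$ outside a finite set. So $U(t)$ is a bounded positive solution of (P) that is not monotone. ∎

For $q=1$ the nonlinearity is the polynomial $(s-1)(s-2)$. Thus monotonicity of positive solutions holds for all locally Lipschitz $f$ exactly when $1<p\le2$.

Finally, positivity cannot be weakened to nonnegativity in Theorem 1. For $p=2$ and $f(s)=s-1$, the function $u=1-\cos t$ solves (P).

## References

[AAC] G. Alberti, L. Ambrosio, X. Cabré, *On a long-standing conjecture of E. De Giorgi: symmetry in 3D for general nonlinearities and a local minimality property*, Acta Appl. Math. 65 (2001), 9–33.

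[BGGK] G. Bianchi, R. J. Gardner, P. Gronchi, M. Kiderlen, *The Pólya–Szegő inequality for smoothing rearrangements*, J. Funct. Anal. 287 (2024).

[B1] F. Brock, *Continuous rearrangement and symmetry of solutions of elliptic problems*, Proc. Indian Acad. Sci. Math. Sci. 110 (2000), 157–204.

[B2] F. Brock, *Radial symmetry for nonnegative solutions of semilinear elliptic equations involving the p-Laplacian*, in Progress in Partial Differential Equations, Pitman Res. Notes Math. 383, 1998.

[CHVY] J. A. Carrillo, S. Hittmeir, B. Volzone, Y. Yao, *Nonlinear aggregation-diffusion equations: radial symmetry and long time asymptotics*, Invent. Math. 218 (2019), 889–977.

[CWY] H. Chen, K. Wu, R. Yao, *Qualitative properties of nonnegative solutions of some semilinear elliptic equations in cylindrical domains*, Calc. Var. Partial Differential Equations 62 (2023).

[D] E. DiBenedetto, *$C^{1+\alpha}$ local regularity of weak solutions of degenerate elliptic equations*, Nonlinear Anal. 7 (1983), 827–850.

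[DFM] J. Dolbeault, P. Felmer, R. Monneau, *Symmetry and non-uniformly elliptic operators*, Differential Integral Equations 18 (2005).

[EFMS] F. Esposito, A. Farina, L. Montoro, B. Sciunzi, *Monotonicity of positive solutions to quasilinear elliptic equations in half-spaces with a changing-sign nonlinearity*, Calc. Var. Partial Differential Equations 61 (2022), art. 154.

[GT] D. Gilbarg, N. S. Trudinger, *Elliptic Partial Differential Equations of Second Order*, 2nd ed., Springer, 1983.

[Le] P. Le, *An improved strong comparison principle for singular p-Laplace equations, with applications*, arXiv:2609.07877.

[MMSS] L. Montoro, L. Muglia, B. Sciunzi, G. Spadaro, *Monotonicity of non-negative solutions of quasilinear elliptic equations in a cylindrical domain*, arXiv:2607.00617.

[T] P. Tolksdorf, *Regularity for a more general class of quasilinear elliptic equations*, J. Differential Equations 51 (1984), 126–150.

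[V] J. L. Vázquez, *A strong maximum principle for some quasilinear elliptic equations*, Appl. Math. Optim. 12 (1984), 191–202.

[Y] H. Yang, *Asymptotic behavior of solutions to the critical p-Laplace equation near isolated singularities*, arXiv:2611.09440.
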